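\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Boundary expansions of the scaling spectrum]{Complete boundary expansions of the arithmetic-geometric scaling spectrum for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic-geometric scaling spectrum $f$ of Jaerisch and Kesseb\"ohmer is real-analytic on $(0,1)$ and singular at both endpoints. We determine both singularities to all orders. With $L=\log(1/\delta)$, the difference $f(1-\delta)-1/2$ was known up to a factor $2$. We show that it equals $(\log L-\log\log L+o(1))/L$, represent it by a convergent series in logarithmic variables up to a sharp error of order $\delta$, and expand this error to all orders in $\delta$. The last expansion is shown to diverge. Near $0$ the spectrum is given exactly by one logarithmic term and a convergent generalised power series. We also discuss the irrationals for which all products of two consecutive digits are large.
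\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Gauss map $T\colon x\mapsto 1/x-\lfloor 1/x\rfloor$ on $\mathbb I:=(0,1)\setminus\Q$ generates the continued fraction digits $a_i(x)=\lfloor 1/T^{i-1}(x)\rfloor$. The denominators of the convergents are given by $q_{-1}=0$, $q_0=1$ and $q_n=a_nq_{n-1}+q_{n-2}$, so that $q_n\ge a_1\cdots a_n$. Jaerisch and Kesseb\"ohmer \cite{JK} measured the gap in this inequality by the \emph{arithmetic-geometric scaling spectrum}
\[
f(\alpha):=\dim_H\Big\{x\in\mathbb I:\lim_{n\to\infty}\frac{\log(a_1(x)\cdots a_n(x))}{\log q_n(x)}=\alpha\Big\},\qquad 0\le\alpha\le1 .
\]
They described $f$ by means of the pressure
\[
P(t,\beta):=\lim_{n\to\infty}\frac1n\log\sum_{a\in\N^n}q_n(a)^{-2t}(a_1\cdots a_n)^{-2\beta}.
\]
The following facts summarise their results. We will use the first two.

\begin{fact}\label{f1}
The pressure is finite if and only if $t+\beta>1/2$. For each $\beta\in\R$ the equation $P(t,\beta)=0$ has a unique solution $t(\beta)$. The free energy function $\beta\mapsto t(\beta)$ is real-analytic, strictly convex and strictly decreasing, and it tends to $0$ as $\beta\to\infty$.
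\end{fact}

\begin{fact}\label{f2}
The function $f$ is real-analytic on $(0,1)$, where it satisfies $f(\alpha)=\min_{\beta\in\R}\{t(\beta)+\alpha\beta\}$. The minimum is attained at $\beta=f'(\alpha)$.
\end{fact}

\begin{fact}\label{f3}
The function $f$ is continuous on $[0,1]$, with $f(0)=0$, $f(1)=1/2$, $f'(0+)=\infty$ and $f'(1-)=-\infty$. For $\delta\searrow0$ and $L=\log(1/\delta)$,
\[
(1-o(1))\frac{\log L}{L}\le f(1-\delta)-\frac12\le(2+o(1))\frac{\log L}{L}.
\]
\end{fact}

Our aim is to replace Fact \ref{f3} by a complete description of $f$ at both boundary points. We need some notation. A \emph{germ} is a real power series in several variables which converges near the origin. For a large number $L$ we write $L_2:=\log L$, $L_3:=\log L_2$ and
\[
\xi(L)=(\xi_1,\xi_2,\xi_3):=\Big(\frac1{L_2},\frac{L_3}{L_2},\frac{L_2^2}{L}\Big),
\]
and likewise with $\ell$ in place of $L$. For small real $X,Y,\xi_1,\xi_2$ put
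\begin{equation}\label{G}
\begin{gathered}
Z:=1-\xi_2+\xi_1\big(X+i(\pi+Y)\big),\\
G_1:=X+\log|Z|,\qquad G_2:=Y+3\arg Z .
\end{gathered}
\end{equation}
For $\xi_1=\xi_2=0$ we have $(G_1,G_2)=(X,Y)$. Hence the system $G_1=G_2=0$ defines germs $X_*,Y_*$ in $(\xi_1,\xi_2)$ which vanish at the origin. Comparing coefficients gives
\[
X_*=\xi_2+\tfrac12\xi_2^2-\xi_1\xi_2-\tfrac{\pi^2}2\xi_1^2+O\big(|\xi_1|^3+|\xi_2|^3\big).
\]
Finally, let $\gamma:=(1+\sqrt5)/2$, and let $\mathcal S=\{\frac32,2,\frac94,\frac52,\dots\}$ be the multiplicative semigroup generated by the numbers $n/2$, $n\ge3$. Our main theorem reads as follows.

\begin{thm}\label{main}
\textup{(a)} There are unique germs $\Phi_0,\Phi_1,\dots$ in three variables such that for every integer $m\ge0$, as $\delta\searrow0$,
\begin{equation}\label{right}
f(1-\delta)=\frac12+\frac{L_2-L_3+\Phi_0(\xi)}{L}+\frac{L_2}{L^2}\Big(\sum_{k=1}^m\Phi_k(\xi)\theta^k+O(\theta^{m+1})\Big),
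\end{equation}
where $L:=\log(1/\delta)$, $\xi:=\xi(L)$ and $\theta:=\delta L^2/(2L_2)$. We have
\[
\Phi_0(\xi)=X_*(\xi_1,\xi_2)+\xi_3\big(2+O(|\xi|)\big),\qquad\Phi_1(0)=-1/2,
\]
and the series $\sum_k\Phi_k(0)\theta^k$ has radius of convergence zero. Moreover, $f'(1-\delta)\sim-L_2/(\delta L^2)$.

\textup{(b)} There are real numbers $d_r$, $r\in\mathcal S$, with $d_{3/2}=1$, such that for all sufficiently small $\alpha>0$ and $u:=\alpha\log\gamma/\log2$,
\begin{equation}\label{left}
f(\alpha)=\frac{\alpha}{2\log2}\Big(\log\frac1u+1+\sum_{r\in\mathcal S}d_r\,u^{\log r/\log2}\Big),
\end{equation}
where the series converges absolutely. Moreover, $f'(\alpha)=\log(1/u)/(2\log2)+o(1)$ as $\alpha\searrow0$.
\end{thm}

In particular, the correct constant in Fact \ref{f3} is $1$, and the expansion begins with
\[
f(1-\delta)=\frac12+\frac1L\bigg(L_2-L_3+\frac{L_3}{L_2}+\frac{L_3^2-2L_3-\pi^2}{2L_2^2}+O\Big(\frac{L_3^3}{L_2^3}\Big)\bigg).
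\]
For $m=0$ the error in \eqref{right} is asymptotic to $-\delta/4$. By uniqueness and divergence, \eqref{right} cannot be improved to a convergent power series in $(\xi,\theta)$.

Let us compare this with earlier work. Dimension formulae in the spirit of Fact \ref{f2} are now known for large classes of maps and potentials \cite{JK2,FJLR,IJ}. Rates of convergence at infinity for spectra of digit averages and related observables were found by Cesaratto and Vall\'ee \cite{CV}, Arima \cite{Ar}, and Iommi, Todd and Zhao \cite{ITZ}. The work closest to ours concerns the sets $\mathcal I_q:=\{x\in\mathbb I:a_i(x)\ge q\text{ for all }i\}$, which go back to Good \cite{Go}. The leading asymptotic of $\dim_H\mathcal I_q-1/2$ was found in \cite{JK}. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} refined it to a complete expansion of the same type as \eqref{right}, beginning with
\[
\dim_H\mathcal I_q=\frac12+\frac{\log\log q-\log\log\log q+o(1)}{2\log q}.
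\]
It is shown in \cite{JK} that $f(1-1/(q^2\log q))\ge\dim_H\mathcal I_q$. Together these results give $f(1-\delta)\ge1/2+(L_2-L_3-\log2+o(1))/L$. We know of no earlier improvement of the upper bound in Fact \ref{f3}. By Theorem \ref{main}, the lower bound coming from $\mathcal I_q$ misses the true value by about $(\log 2)/L$. The reason is that $q_n$ is already close to $a_1\cdots a_n$ when the products $a_ia_{i+1}$ are large. The sets
\[
\mathcal J_N:=\{x\in\mathbb I:a_i(x)a_{i+1}(x)\ge N\text{ for all }i\in\N\}
\]
do reproduce the entire series $X_*$.

\begin{prop}\label{JN}
For $N\to\infty$ and $L:=\log N$ we have
\[
\dim_H\mathcal J_N=\frac12+\frac{L_2-L_3+X_*(1/L_2,L_3/L_2)}{L}+O\Big(\frac{L_2}{L^2}\Big).
\]
\end{prop}

\begin{rem}
In \cite{DFSU} the transfer operator of $\mathcal I_q$ is treated as a perturbation of an operator of rank one. In our problem consecutive digits remain strongly coupled, and we argue differently. We first estimate the pressure with a positive test function, a classical device for the Gauss map (cf.\ \cite{Wi}). We then apply the Mellin transform (cf.\ \cite{FGD}) to the eigenvalue equation of a weighted form of Mayer's operator \cite{Ma}. This gives an integral equation with the Riemann $\zeta$-function in its kernel, which we solve by contour shifts in the manner of the Wiener--Hopf method. The variables $\xi_1,\xi_2$ come from de Bruijn's treatment of the equation $xe^x=L$ in \cite[\S2.4]{dB}.
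\end{rem}

\section{Thermodynamic formalism for large parameters}

We write $A\ll B$ for $A=O(B)$, and $A\asymp B$ if $A\ll B\ll A$.

\subsection{The transfer operator}

Let
\[
\LL g(x):=\sum_{n\ge1}n^{-2\beta}(n+x)^{-2t}g\Big(\frac1{n+x}\Big).
\]
Induction gives
\begin{equation}\label{iter}
\LL^n1(x)=\sum_{a\in\N^n}(a_1\cdots a_n)^{-2\beta}\big(q_n(a)+xq_{n-1}(a)\big)^{-2t}.
\end{equation}
Thus $P(t,\beta)=\lim n^{-1}\log\LL^n1(0)$. Since $\LL$ is positive, for every continuous $g>0$ on $[0,1]$ and $c_1,c_2>0$ we obtain
\begin{equation}\label{CW}
c_1g\le\LL g\le c_2g\quad\Longrightarrow\quad c_1\le e^{P(t,\beta)}\le c_2 .
\end{equation}

For the right boundary point we use the coordinates $\tau:=2t$ and $\eta:=t+\beta-1/2$, together with the abbreviations
\begin{equation}\label{par}
\ell:=\log\tau,\qquad\eps:=2\eta,\qquad\mu:=\tau^{-\eps},\qquad\nu:=\mu\ell,\qquad h:=1/\tau .
\end{equation}
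Then
\[
\LL g(x)=\sum_{n\ge1}n^{-1-\eps}\Big(1+\frac xn\Big)^{-\tau}g\Big(\frac1{n+x}\Big).
\]
By Fact \ref{f1} we have $t(\beta)>1/2-\beta$, and $\beta\mapsto2t(\beta)$ is a decreasing homeomorphism of $\R$ onto $(0,\infty)$. So for each $\tau>0$ the pressure vanishes at exactly one value $\eta=\eta(\tau)$, and this value is positive.

\subsection{A uniform estimate for the pressure}

For $\ell,\eta>0$ let $\omega_0\in(0,\pi/\ell)$ be the unique solution of
\begin{equation}\label{om0}
\omega_0\ell+3\arg(\eta+i\omega_0)=\pi,
\end{equation}
and put $\lambda=\lambda(\ell,\eta):=e^{-\eta\ell}/|\eta+i\omega_0|$.

\begin{lem}\label{Hlem}
For $\ell>0$ and $0<\eta\le1/4$ there is a non-decreasing function $H\colon\R\to(0,\infty)$, constant on $[\ell,\infty)$, such that $\log H$ is $2\eta$-Lipschitz and
\begin{equation}\label{tail}
\sum_{n\ge y}n^{-1-2\eta}H(\log n)=e^{O(\eta)}\lambda H(\ell-\log y)\qquad\text{for all }y>0.
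\end{equation}
The implied constant is absolute.
\end{lem}

\begin{proof}
Write $\eta+i\omega_0=\rho e^{i\phi}$ with $0<\phi<\pi/3$, and define
\[
H(s):=e^{\eta s}\sin(\omega_0s+\phi)\qquad(0\le s\le\ell).
\]
Extend $H$ by $H(0)e^{2\eta s}$ for $s<0$ and by $H(\ell)$ for $s>\ell$. By \eqref{om0} the argument of the sine runs through $[\phi,\pi-2\phi]$, so $H>0$. On $(0,\ell)$ we have $H'/H\le\eta+\omega_0\cot\phi=2\eta$ and, again by \eqref{om0},
\[
H'(s)=\rho e^{\eta s}\sin(\omega_0s+2\phi)=\rho e^{\eta s}\sin\big(\omega_0(\ell-s)+\phi\big)>0 .
\]
This shows that
\begin{equation}\label{ode}
\lambda H'(s)=e^{-2\eta(\ell-s)}H(\ell-s)
\end{equation}
on $(0,\ell)$. Since $H'(0+)=2\eta H(0)$, the identity persists for $s\le0$. Integration gives
\[
\int_k^\infty x^{-1-2\eta}H(\log x)\,dx=\lambda H(\ell-\log k),\qquad k\ge1.
\]
Take $k=\lceil y\rceil$. The integrand is decreasing, so the sum in \eqref{tail} is at least this integral and exceeds it by at most its first term. By \eqref{ode}, with the left derivative if $k=1$, the first term is at most $\lambda H'(\ell-\log k)\le2\eta\lambda H(\ell-\log k)$. Finally, $H(\ell-\log k)=e^{O(\eta)}H(\ell-\log y)$. Indeed, the two values agree if $y\le1$, and $y\le k\le2y$ otherwise.
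\end{proof}

\begin{prop}\label{press}
Uniformly for $\tau\ge2$ and $0<\eta\le1/4$ we have
\[
P(t,\beta)=\log\lambda(\ell,\eta)+O(\eta).
\]
\end{prop}

\begin{proof}
Let $g(x):=H(-\log x)$ for $0<x\le1$, and $g(0):=H(\ell)$. The function $D(s):=(1+s/\tau)^{-\tau-1}$ is a probability density on $(0,\infty)$ with $D(s)\le(1+s/2)^{-2}$, and $(1+x/n)^{-\tau}=\int_{\tau x/n}^\infty D(s)\,ds$. As $H(\log(n+x))=e^{O(\eta)}H(\log n)$, Lemma \ref{Hlem} gives for $0<x\le1$
\begin{align*}
\LL g(x)&=e^{O(\eta)}\int_0^\infty\sum_{n\ge\tau x/s}n^{-1-2\eta}H(\log n)D(s)\,ds\\
&=e^{O(\eta)}\lambda\int_0^\infty H(\log s-\log x)D(s)\,ds .
\end{align*}
After division by $g(x)$, the last integral lies between the two numbers $\int e^{\pm2\eta|\log s|}D(s)\,ds$. The smaller one is $e^{O(\eta)}$ by Jensen's inequality. The larger one is at most
\[
1+2\eta\int_0^\infty|\log s|\,e^{|\log s|/2}(1+s/2)^{-2}\,ds=1+O(\eta).
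\]
Hence $\LL g=e^{O(\eta)}\lambda g$, by continuity also at $0$, and \eqref{CW} applies.
\end{proof}

\begin{lem}\label{rough}
Let $\ell\to\infty$, and let $\eta\in(0,1/4]$ depend on $\ell$ in such a way that $\log\lambda(\ell,\eta)=O(\eta+1/\ell)$. Then $\eta\ell=\ell_2-\ell_3+o(1)$ and $\omega_0\ell\to\pi$.
\end{lem}

\begin{proof}
We have $e^{\eta\ell}|\eta\ell+i\omega_0\ell|=\ell/\lambda\asymp\ell$ and $\omega_0\ell<\pi$. Therefore $\eta\ell\to\infty$ and $\eta\ell\le\ell_2+O(1)$. It follows that $\omega_0/\eta\to0$ and $\lambda\to1$. Now \eqref{om0} gives $\omega_0\ell\to\pi$, and $\eta\ell+\log(\eta\ell)=\ell_2+o(1)$ gives the first claim.
\end{proof}

For fixed $\tau$ the pressure is non-increasing in $\eta$. By Proposition \ref{press} it is negative at $\eta=1/4$ once $\tau$ is large. Hence $\eta(\tau)<1/4$, and for $\eta=\eta(\tau)$ and $\tau\to\infty$ we obtain
\begin{equation}\label{apriori}
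\mu=(\eta^2+\omega_0^2)(1+O(\eta)),\qquad\eta\ell=\ell_2-\ell_3+o(1),\qquad\omega_0\ell\to\pi .
\end{equation}
In particular, $\eps$, $\mu$, $\nu$ and $h$ all tend to $0$.

\subsection{The Mellin transform of the eigenfunction}

From here up to Proposition \ref{eta} we fix an integer $p\ge2$, take $\tau$ large and put $\eta=\eta(\tau)$. We may assume that $\eps\le1/20$. Implied constants may depend on $p$. They depend on $\tau$ only where a subscript says so. We abbreviate $\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}$ by $\int_{(c)}$.

\begin{lem}\label{Mlem}
There is a bounded holomorphic function $g$ on $\Re x>-1/2$, real on the real axis, such that $\LL g=g$ and the following holds. The Mellin transform
\[
M(z):=\int_0^\infty g(x)x^{z-1}\,dx
\]
converges absolutely for $0<\Re z<\eps$ and extends meromorphically to $|\Re z|<1$. Its only poles there are simple poles at $0$ and $\eps$, and the residue at $\eps$ is $-1$. For $|\Re z|\le3/4$ and $|\Im z|\ge1$ we have $M(z)\ll_\tau e^{-\pi|\Im z|/3}$.
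\end{lem}

\begin{proof}
Put $Z_n:=\LL^n1(0)$. The denominator of a concatenation of two words lies between the product of their denominators and twice this product. So $2^{-\tau}Z_mZ_n\le Z_{m+n}\le Z_mZ_n$, and since the pressure is zero, $1\le Z_n\le2^\tau$. By \eqref{iter}, $|\LL^n1|\le4^\tau$ on $\Re x>-1/2$. By Montel's theorem, a subsequence of the Ces\`aro means of $(\LL^n1)$ converges locally uniformly. Its limit $g$ satisfies $\LL g=g$ and $g(0)\ge1$.

Let $\Re x\ge0$, $|x|\ge1$ and $k(y):=y^{\tau-1-\eps}(y+x)^{-\tau}$ for $y\ge0$. Then
\[
k(y)\ll_\tau(y+|x|)^{-1-\eps},\qquad k'(y)\ll_\tau(y+|x|)^{-2-\eps},
\]
and $g(1/(n+x))-g(0)\ll_\tau(n+|x|)^{-1}$. Comparing the sum $\LL g(x)$ with $g(0)\int_0^\infty k(y)\,dy$, we find
\[
g(x)=g(0)B(\eps,\tau-\eps)x^{-\eps}+O_\tau(|x|^{-1-\eps}),
\]
where $B$ is the beta function. Normalise $g$ so that the coefficient of $x^{-\eps}$ is $1$. In the sector $|\arg x|\le\pi/3$ we then have
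\[
g(x)-(1+x)^{-\eps}-(g(0)-1)e^{-x}\ll_\tau\min\{|x|,|x|^{-1}\}.
\]
The Mellin transform of this difference is holomorphic for $|\Re z|<1$. Rotating the ray of integration by $\pm\pi/3$ shows that it is $O_\tau(e^{-\pi|\Im z|/3})$ for $|\Re z|\le3/4$. The two subtracted terms have the transforms $\Gamma(z)\Gamma(\eps-z)/\Gamma(\eps)$ and $(g(0)-1)\Gamma(z)$. This proves the lemma.
\end{proof}

The equation $\LL g=g$ will be rewritten in terms of
\begin{equation}\label{kern}
\begin{aligned}
R(w,z)&:=\tau^w\frac{\Gamma(\tau-z-w)}{\Gamma(\tau-z)},&
K(w,z)&:=\zeta(1+\eps-z-w)\Gamma(w)R(w,z),\\
b(w)&:=\Gamma(w)R(w,\eps-w),&
\Delta(w)&:=1-\mu\,b(w)b(\eps-w).
\end{aligned}
\end{equation}
We need an expansion of $R$ that is uniform on whole vertical strips. Recall that $\log\tau-(\Gamma'/\Gamma)(\tau)$ has the divergent asymptotic series
\[
\chi(h):=\frac h2+\sum_{j\ge1}\frac{B_{2j}}{2j}h^{2j},
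\]
where the $B_{2j}$ are the Bernoulli numbers. Let $\chi_p$ be the sum of its terms of degree less than $p$, and put $\langle w\rangle:=\min\{1,|w|\}$.

\begin{lem}\label{Rlem}
There is a real polynomial $R_p(w,z)$ in the variables $w,z,h$, with $R_p(0,z)=1$ and $\partial_wR_p(0,0)=\chi_p(h)$, which has the following property. For each fixed $J>0$ and all large $\tau$,
\begin{equation}\label{Rest}
\langle w\rangle|\Gamma(w)|\big(|R|+|R_p|+\tau^p|R-R_p|\big)\ll_J\varrho^{-J}e^{\frac\pi4(|\Im z|-|\Im w|)}
\end{equation}
for $-3/4\le\Re w\le p+1$ and $|\Re z|\le p+2$, where $\varrho:=1+|\Im z|+|\Im w|$. The bound for $|R_p|$ holds for all complex $h$ with $|h|\le1$.
\end{lem}

\begin{proof}
Write $y=\Im z$ and $v=\Im w$, and let $C$ denote constants depending only on $p$. By Stirling's formula, $\langle w\rangle|\Gamma(w)|\ll\varrho^Ce^{-\pi|v|/2}$. This gives the required bound for any polynomial in place of $R_p$.

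For bounded real $c$, Stirling's formula also gives
\[
|\Gamma(\tau+c+iy)|\asymp(\tau/e)^\tau|\tau+iy|^{c-1/2}e^{-I(y)},\qquad I(y):=\int_0^{|y|}\arctan\frac r\tau\,dr .
\]
Hence $R\ll\varrho^Ce^{I(y)-I(y+v)}$, and so
\[
\langle w\rangle|\Gamma(w)R|\,e^{\frac\pi4(|v|-|y|)}\ll\varrho^Ce^{E},\qquad E:=I(y)-I(y+v)-\tfrac\pi4(|y|+|v|).
\]
Put $r_1:=\big||y|-|v|\big|$ and $r_2:=\max\{|y|,|v|\}$. Then $I(y)-I(y+v)\le I(r_2)-I(r_1)$ and $|y|+|v|=2r_2-r_1$. Using $\arctan(\tau/r)\ge\tau/(\tau+r)$ we get
\[
E\le-\frac\pi4r_1-\int_{r_1}^{r_2}\arctan\frac\tau r\,dr
\le-\frac12\int_0^{r_2}\arctan\frac\tau r\,dr
\le-\frac\tau2\log\Big(1+\frac{r_2}\tau\Big).
\]
The last expression is non-increasing in $\tau$. Thus $e^E\ll_J\varrho^{-J-C}$ for $\tau\ge2(J+C)$, which proves the bound for $R$.

For $|s|\le\tau/2$, Stirling's series can be rearranged as
\[
\log\tau-\frac{\Gamma'}{\Gamma}(\tau-s)=\sum_{j=1}^{p-1}e_j(s)h^j+O\big((1+|s|)^ph^p\big),
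\]
where $e_j$ is a real polynomial of degree at most $j$ and $\sum_je_j(0)h^j=\chi_p(h)$. For $\varrho\le\tau^{1/2}$, integration gives
\[
\log R(w,z)=\sum_{j=1}^{p-1}h^j\int_0^we_j(z+s)\,ds+O(\varrho^{p+1}h^p).
\]
Define $R_p$ as the Taylor polynomial in $h$, of degree $p-1$, of the exponential of this sum. It has the stated values at $w=0$. The $j$-th summand is $O((\varrho^2h)^j)$, so $R-R_p\ll\varrho^{2p}h^p$. This proves \eqref{Rest} for $\varrho\le\tau^{1/2}$. For $\varrho>\tau^{1/2}$ we use the bounds for $R$ and $R_p$ with $J+2p$ in place of $J$.
\end{proof}

In a vertical strip, and away from its pole, $\zeta$ grows at most polynomially. We fix $J$ so large that, for $w,z$ as in Lemma \ref{Rlem},
\begin{equation}\label{Kest}
\langle w\rangle|K(w,z)|\ll\varrho^{-2}e^{\frac\pi4(|\Im z|-|\Im w|)}\qquad\text{if }|z+w-\eps|\ge1/100 .
\end{equation}
For $-2/3\le\Re w\le p+1$ define
\begin{equation}\label{Fdef}
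F(w):=K(w,\eps)+\int_{(3/4)}K(w,z)M(z)\,dz .
\end{equation}
By Lemma \ref{Mlem} and \eqref{Kest}, the function $w^2F(w)$ is holomorphic, $F(\bar w)=\overline{F(w)}$, and $\langle w\rangle^2F(w)\ll_\tau e^{-\pi|\Im w|/4}$.

\begin{prop}
For $|\Re w|\le3/5$ we have
\begin{equation}\label{key}
\Delta(w)M(w)=\tau^{-w}F(w)+\mu\,b(w)F(\eps-w).
\end{equation}
\end{prop}

\begin{proof}
Let $c>0$, $\Re w>0$ and $c+\Re w<\eps$. By Mellin inversion, $g(1/(n+x))=\int_{(c)}M(z)(n+x)^z\,dz$. Insert this into $g=\LL g$ and use
\[
\int_0^\infty x^{w-1}(n+x)^{z-\tau}\,dx=n^{w+z-\tau}B(w,\tau-z-w).
\]
All sums and integrals converge absolutely, and we obtain
\[
\tau^wM(w)=\int_{(c)}K(w,z)M(z)\,dz .
\]
Now move the line of integration to $\Re z=3/4$, as Lemma \ref{Mlem} and \eqref{Kest} permit. We cross the pole of the $\zeta$-factor at $z=\eps-w$ and the pole of $M$ at $z=\eps$. Each of these two factors has residue $-1$, so
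\[
\tau^wM(w)=b(w)M(\eps-w)+F(w).
\]
By analytic continuation this holds for $|\Re w|<2/3$. Applying it once more with $\eps-w$ in place of $w$ and eliminating $M(\eps-w)$ gives \eqref{key}.
\end{proof}

\subsection{An integral equation}

Together, \eqref{Fdef} and \eqref{key} determine $F$. Let $S$ be the strip $-1/3\le\Re w\le p+1$. Let $\XX$ be the Banach space of functions $\varphi$ for which $w^2\varphi(w)$ is continuous on $S$ and holomorphic in its interior, and
\[
\|\varphi\|:=\sup_{w\in S\setminus\{0\}}\langle w\rangle^2e^{\pi|\Im w|/4}|\varphi(w)|<\infty .
\]
We have seen that $F\in\XX$.

\begin{prop}\label{Fprop}
There is a holomorphic $\XX$-valued function $F_p$ of independent variables $(\eps,\mu,\nu,h)$ near $0\in\C^4$ such that $-w^2F_p(w)$ always takes the value $1$ at $w=0$, and such that $\|F-F_p\|\ll h^p$ when the variables are given by \eqref{par}.
\end{prop}

\begin{proof}
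\emph{Step 1: a closed equation for $F$.} By Lemma \ref{Rlem}, $b(z)\ll1$ for $1/10\le|\Re z|\le3/4$. Hence $\Delta(z)=1+O(\mu)$ for $1/6\le|\Re z|\le1/2$. For $\varphi\in\XX$ put
\begin{align*}
\mathcal A\varphi(w)&:=\int_{(-1/3)}K(w,\eps-z)\frac{b(\eps-z)\varphi(z)}{\Delta(z)}\,dz\qquad(\Re w>-1/3),\\
\mathcal B\varphi(w)&:=\int_{(1/2)}K(w,z)\frac{\tau^{-z}\varphi(z)}{\Delta(z)}\,dz .
\end{align*}
For $\Re w\le-1/4$ we move the first line of integration across the pole $z=w$ and get
\begin{equation}\label{A2}
\mathcal A\varphi(w)=\int_{(-1/6)}K(w,\eps-z)\frac{b(\eps-z)\varphi(z)}{\Delta(z)}\,dz-\frac{b(w)b(\eps-w)}{\Delta(w)}\varphi(w).
\end{equation}
This extends $\mathcal A\varphi$ continuously to $\Re w=-1/3$. If we use the definition for $\Re w\ge-1/4$ and \eqref{A2} otherwise, then \eqref{Kest} applies to all the integrals. So $\mathcal A$ and $\mathcal B$ are bounded operators on $\XX$, and
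\[
\|\mathcal A\|\ll1,\qquad\|\mathcal B\|\ll\tau^{-1/2},\qquad\|K(\cdot,\eps)\|\ll1 .
\]

For $w\in S$ the line in \eqref{Fdef} can be moved to $\Re z=1/2$ without crossing a pole. There we substitute for $M$ from \eqref{key}. The first term of \eqref{key} contributes $\mathcal BF$. In the second we replace $z$ by $\eps-z$, note that $\Delta(\eps-z)=\Delta(z)$, and move the line from $\Re z=\eps-1/2$ to $\Re z=-1/3$. For $\Re w>-1/3$ no pole is crossed, and the contribution is $\mu\mathcal AF$. Thus $F=K(\cdot,\eps)+\mu\mathcal AF+\mathcal BF$. For large $\tau$ this means
\begin{equation}\label{neu}
F=(\mathrm{Id}-\mu\mathcal A-\mathcal B)^{-1}K(\cdot,\eps).
\end{equation}

\emph{Step 2: truncation.} Define $K_p,b_p,\Delta_p,\mathcal A_p,\mathcal B_p$ by replacing $R$ with $R_p$ throughout. By Lemma \ref{Rlem}, the bounds just used for $K$ and $b$ also hold for $K_p$, $b_p$, $\tau^p(K-K_p)$ and $\tau^p(b-b_p)$. Consequently
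\begin{equation}\label{trunc}
\|\mathcal A-\mathcal A_p\|+\|\mathcal B-\mathcal B_p\|+\|K(\cdot,\eps)-K_p(\cdot,\eps)\|\ll h^p .
\end{equation}
Both $\mathcal A_p$ and $K_p(\cdot,\eps)$ are defined, and uniformly bounded, for all small complex $(\eps,\mu,h)$. The values $\mathcal A_p\varphi(w)$ and $K_p(w,\eps)$ are holomorphic in these variables. By Cauchy's estimates the dependence is therefore holomorphic in norm.

\emph{Step 3: the operator $\mathcal B_p$.} We move its line of integration to $\Re z=p+1/2$. The product $b_p(z)b_p(\eps-z)$ is $\Gamma(z)\Gamma(\eps-z)$ times a polynomial. Between the two lines we thus have $\Delta_p=1+O(\mu)$ outside the discs $|z-k|<1/4$, $1\le k\le p$. In particular, the new integral defines an operator of norm $O(\tau^{-p-1/2})$. On the $k$-th disc the function
\[
c_k(z):=(z-k-\eps)b_p(z)b_p(\eps-z)
\]
is bounded and holomorphic in $(z,\eps,h)$, and
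\[
\frac1{\Delta_p(z)}=1+\frac{\mu c_k(z)}{z-k-\eps-\mu c_k(z)} .
\]
By Rouch\'e's theorem the last denominator has exactly one zero $z_k$ in the disc. It depends holomorphically on $(\eps,\mu,h)$. Under \eqref{par} we have $\tau^{-z_k}=h^k\mu e^{-\nu c_k(z_k)}$. The residue theorem therefore gives $\|\mathcal B_p-\mu^2\mathcal C_p\|\ll h^p$, where
\[
\mathcal C_p\varphi:=-\sum_{k=1}^ph^ke^{-\nu c_k(z_k)}\frac{c_k(z_k)}{1-\mu c_k'(z_k)}\,\varphi(z_k)\,K_p(\cdot,z_k).
\]
The operator $\mathcal C_p$ is holomorphic in $(\eps,\mu,\nu,h)$ near $0$. Hence so is
\[
F_p:=(\mathrm{Id}-\mu\mathcal A_p-\mu^2\mathcal C_p)^{-1}K_p(\cdot,\eps),
\]
and \eqref{neu} and \eqref{trunc} give $\|F-F_p\|\ll h^p$. Functions in the ranges of $\mathcal A_p$ and $\mathcal C_p$ have at most a simple pole at $0$. So the coefficient of $w^{-2}$ in $F_p$ is that in $K_p(w,\eps)=\zeta(1-w)\Gamma(w)R_p(w,\eps)$, which is $-1$.
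\end{proof}

\subsection{The free energy for large $|\beta|$}

The function $M$ is holomorphic on the line $\Re w=\eta$. So the right hand side of \eqref{key} vanishes at every zero of $\Delta$ on this line. This condition determines $\eta(\tau)$.

\begin{prop}\label{quant}
There are germs $U,V$, both vanishing identically for $\eta=\omega=0$ and with $\partial_\eta U(0,0,h)=\Gamma'(1)+\chi_p(h)$, such that the following holds. For large $\tau$ and $\eta=\eta(\tau)$ there is $\omega$, with $\omega\ell\to\pi$, for which $w=\eta+i\omega$ satisfies
\begin{equation}\label{sys}
\begin{aligned}
\eta\ell+\log|w|&=U(\eta,\omega,h)+O(h^p),\\
\omega\ell+3\arg w-\pi&=V(\eta,\omega,\mu,\nu,h)+O(h^p).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The functions $wb(w)$ and $w^2F_p(w)$ are holomorphic and uniformly bounded for $|w|\le1/4$. Hence $wb(w)=1+O(|w|)$ and $-w^2F(w)=1+O(|w|+h^p)$ there. For $w=\eta+iv$ we have $\eps-w=\bar w$, so $\Delta(w)=1-\mu|b(w)|^2$ is real. By \eqref{apriori}, for $0\le v\le2\omega_0$,
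\[
|w|^2\Delta(w)=v^2-\omega_0^2+O(\eta^3),\qquad\text{where }\eta^3=o(\omega_0^2).
\]
By the intermediate value theorem $\Delta$ has a zero $w=\eta+i\omega$ with $\omega\sim\omega_0\sim\pi/\ell$. At this zero, \eqref{key} shows that
\[
\mu|b(w)|^2=1,\qquad\tau^{-w}F(w)=-\mu\,b(w)\overline{F(w)} .
\]
Taking logarithms in the first equation and arguments in the second, we get
\begin{align*}
\eta\ell+\log|w|&=\log|wb(w)|,\\
\omega\ell+3\arg w-\pi&=2\arg\big(-w^2F(w)\big)-\arg\big(wb(w)\big).
\end{align*}
The second identity holds at first modulo $2\pi$. With principal values both sides tend to $0$, so it holds exactly. Now put, with $w=\eta+i\omega$ and $\eps=2\eta$,
\[
U:=\Re\log\big(wb_p(w)\big),\qquad V:=\Im\Big(2\log\big(-w^2F_p(w)\big)-\log\big(wb_p(w)\big)\Big).
\]
By Lemma \ref{Rlem} and Proposition \ref{Fprop} these are germs which vanish for $w=0$, and \eqref{sys} holds. Finally, $U(\eta,0,h)=\log\Gamma(1+\eta)+\log R_p(\eta,\eta)$ has the stated derivative at $\eta=0$.
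\end{proof}

Define
\[
\eta_*(\ell):=\frac{\ell_2-\ell_3+X_*(1/\ell_2,\ell_3/\ell_2)}{\ell}.
\]

\begin{prop}\label{eta}
There is a germ $E_p(\xi,h)$ with $E_p(0,h)=\Gamma'(1)+\chi_p(h)$ such that, as $\tau\to\infty$,
\[
\eta(\tau)=\eta_*(\ell)+\frac{\ell_2}{\ell^2}E_p\big(\xi(\ell),1/\tau\big)+O(\tau^{-p}).
\]
\end{prop}

\begin{proof}
Let $\xi=\xi(\ell)$ and write
\begin{equation}\label{XY}
\eta\ell=\ell_2-\ell_3+X,\qquad\omega\ell=\pi+Y.
\end{equation}
Then $X,Y\to0$ by \eqref{apriori} and Proposition \ref{quant}. In the notation \eqref{G},
\[
w=\xi_1\xi_3Z,\qquad\mu=\xi_1^2\xi_3^2e^{-2X},\qquad\nu=\xi_3e^{-2X},
\]
and the left hand sides of \eqref{sys} are $G_1$ and $G_2$. Since $U$ and $V$ vanish for $w=0$, they have the form $\xi_1\xi_3\widetilde U$ and $\xi_1\xi_3\widetilde V$ with germs $\widetilde U,\widetilde V$ in $(X,Y,\xi,h)$. For $\xi=0$ we have $Z=1$, and hence $\widetilde U=\Gamma'(1)+\chi_p(h)$.

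Introduce a further variable $s$ and consider the system $G_1=s\widetilde U$, $G_2=s\widetilde V$. Its Jacobian with respect to $(X,Y)$ at the origin is the identity. By the implicit function theorem it has a unique small solution, which is given by germs in $(\xi,h,s)$. The first component equals $X_*$ for $s=0$, and it equals $s(\Gamma'(1)+\chi_p(h))$ for $\xi=0$. It is therefore of the form $X_*+s\widetilde E(\xi,h,s)$ with $\widetilde E(0,h,s)=\Gamma'(1)+\chi_p(h)$.

The numbers $X,Y$ in \eqref{XY} solve the system for $s=\xi_1\xi_3=\ell_2/\ell$ up to $O(h^p)$. As the Jacobian stays close to the identity, they differ from the exact solution by $O(h^p)$. The claim follows with $E_p(\xi,h):=\widetilde E(\xi,h,\xi_1\xi_3)$.
\end{proof}

We close this section with the limit $\beta\to+\infty$. For $k=1,2$ let $\mathcal W_k$ be the Banach space of complex sequences $(z_n)_{n>k}$ with finite norm $\sum n^k|z_n|$.

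\begin{lem}\label{tlem}
There is a holomorphic function $\mathsf t$ near $0\in\mathcal W_1$, real on real sequences, with $\mathsf t(0)=0$ and $D\mathsf t(0)z=\sum_nz_n/(2\log\gamma)$, such that $t(\beta)=\mathsf t\big((n^{-2\beta})_{n\ge2}\big)$ for all large $\beta$.
\end{lem}

\begin{proof}
Let $T_n(x):=1/(n+x)$, and let $C^1_0$ be the space of complex functions in $C^1[0,1]$ that vanish at the fixed point $1/\gamma$ of $T_1$. For complex $|t|<1/2$, $g\in1+C^1_0$ and $z\in\mathcal W_1$ put
\[
\Psi(t,g,z):=T_1^{2t}\cdot(g\circ T_1)+\sum_{n\ge2}z_nT_n^{2t}\cdot(g\circ T_n)-g,
\]
where $T_n^{2t}(x)=(n+x)^{-2t}$. Since $\|T_n^{2t}\|_{C^1}\ll n$ and $|T_n'|\le1$, this is a holomorphic map into $C^1[0,1]$. It vanishes at $(0,1,0)$, where its derivative with respect to $(t,g)$ is
\[
(\dot t,\dot g)\longmapsto-2\dot t\log(1+x)+\dot g\circ T_1-\dot g .
\]
Because $|(T_1\circ T_1)'|\le1/4$, composition with $T_1$ has spectral radius at most $1/2$ on $C^1_0$. Also $\log(1+1/\gamma)=\log\gamma\ne0$. So the derivative is an isomorphism of $\C\times C^1_0$ onto $C^1[0,1]$. The implicit function theorem yields a holomorphic solution $(\mathsf t(z),g_z)$ of $\Psi=0$, which by uniqueness is real for real $z$. Differentiating at $z=0$ and evaluating at $x=1/\gamma$ gives $D\mathsf t(0)$. For large $\beta$ the sequence $z=(n^{-2\beta})$ is small, so $g_z>0$. Then $P(\mathsf t(z),\beta)=0$ by \eqref{CW}, that is, $\mathsf t(z)=t(\beta)$.
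\end{proof}

\section{Multifractal analysis at the boundary points}

In the first two subsections we carry the expansions of the free energy through the Legendre transform. The last subsection deals with the sets $\mathcal J_N$.

\subsection{The right boundary point}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(a)}]
Fix $m$, take $p=m+2$, and let $\xi=\xi(L)$. We parametrise $\beta\in\R$ by $y\in\R$ through $\tau=2t(\beta)=e^y/\theta$. By Fact \ref{f2}, $f(1-\delta)$ is the minimum of
\[
\Lambda(y):=t(\beta)+(1-\delta)\beta=(1-\delta)\Big(\frac12+\eta(\tau)\Big)+\frac{L_2}{L^2}e^y .
\]
Since $t$ is convex, every local minimum of $\Lambda$ is global.

\emph{Existence of the expansion.} We have $\ell=\log\tau=L(1+d)$, where
\[
d:=d_0+\frac yL=d_0+\xi_1^2\xi_3y,\qquad d_0:=\xi_1\xi_3(-2+\xi_2+\xi_1\log2).
\]
With $\kappa:=\ell_2/L_2=1+\xi_1\log(1+d)$ we find
\[
\xi(\ell)=\Big(\frac{\xi_1}\kappa,\ \frac{\xi_2+\xi_1\log\kappa}\kappa,\ \frac{\xi_3\kappa^2}{1+d}\Big).
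\]
Hence $(L/L_2)\,\eta_*(L(1+d))$ is a germ in $(\xi,d)$, and for $\xi=0$ this germ equals $1/(1+d)$. Its divided difference with respect to $d$ is a germ $\Theta$ with $\Theta(0)=-1$ and
\begin{equation}\label{dd}
\eta_*\big(L(1+d)\big)-\eta_*\big(L(1+d')\big)=\frac{L_2}L(d-d')\,\Theta(\xi,d,d').
\end{equation}
Put $\eta_0:=\eta_*(L(1+d_0))$. This is a germ in $\xi$ which vanishes at $0$. By Proposition \ref{eta} and \eqref{dd}, uniformly for $|y|\le y_0$ with a small fixed $y_0>0$,
\begin{equation}\label{Lam}
\Lambda(y)=\frac12+\eta_0+\frac{L_2}{L^2}\,\Omega(y,\xi,\theta)+O(\theta^p),
\end{equation}
where
\[
\Omega:=(1-\delta)\Big(y\,\Theta(\xi,d,d_0)+\frac{\kappa}{(1+d)^2}E_p\big(\xi(\ell),\theta e^{-y}\big)\Big)+e^y-\theta(1+2\eta_0).
\]
Since $\delta=2\theta\xi_1^3\xi_3^2$, this is a germ in $(y,\xi,\theta)$, and
\begin{equation}\label{Om0}
\Omega(y,0,\theta)=e^y-y+\Gamma'(1)+\chi_p(\theta e^{-y})-\theta .
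\end{equation}
The function $e^y-y$ has positive second derivative and its minimum at $0$. For small $(\xi,\theta)$ the minimum of $\Omega$ on $[-y_0,y_0]$ is therefore attained at a unique critical point. By the implicit function theorem its value is a germ $\Omega^*(\xi,\theta)$.

The error in \eqref{Lam} is $o(\theta^{m+1}L_2/L^2)$. So the minimum of $\Lambda$ on $[-y_0,y_0]$ is attained at a point which tends to $0$ with $\delta$, and it is then the global minimum. We conclude that
\[
f(1-\delta)=\frac12+\eta_0+\frac{L_2}{L^2}\big(\Omega^*(\xi,\theta)+O(\theta^{m+1})\big).
\]
At the minimum, Fact \ref{f2} also gives
\[
f'(1-\delta)=\frac12+\eta(\tau)-\frac\tau2\sim-\frac1{2\theta}=-\frac{L_2}{\delta L^2}.
\]
For $1\le k\le m$ let $\Phi_k(\xi)$ be the coefficient of $\theta^k$ in $\Omega^*$. Comparing $\eta_0$ with $\eta_*(L)$ by means of \eqref{dd}, we obtain \eqref{right} with
\[
\Phi_0:=X_*+\xi_3(-2+\xi_2+\xi_1\log2)\,\Theta(\xi,d_0,0)+\xi_1\xi_3\,\Omega^*(\xi,0).
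\]
This germ has the stated form.

\emph{Uniqueness.} Let $D$ be a non-zero germ in $\xi$, and write $D=\xi_3^j(D_0(\xi_1,\xi_2)+O(\xi_3))$ with $D_0\neq0$. Let $n$ be the lowest degree occurring in $D_0$. At $\xi=\xi(L)$ the terms of degree $n$ add up to $L_2^{-n}$ times a non-zero polynomial in $L_3$, and the remaining terms are $O((L_3/L_2)^{n+1})$. Hence $|D(\xi(L))|\ge L^{-j-1}$ for large $L$. Since $\theta$ decays faster than every power of $1/L$, induction on $k$ shows that \eqref{right} determines $\Phi_0,\dots,\Phi_m$. In particular, these germs do not depend on $m$.

\emph{Divergence.} Replace $\chi_p$ in \eqref{Om0} by the formal series $\chi$. Let $y(\theta)$, with $y(0)=0$, be the formal critical point of the resulting expression, and let $A(\theta)$ be its critical value. Then $A(\theta)\equiv\Omega^*(0,\theta)$ modulo $\theta^p$. As $m$ is arbitrary, $A(\theta)=A(0)+\sum_{k\ge1}\Phi_k(0)\theta^k$. With $h(\theta):=\theta e^{-y(\theta)}$, the critical point equation and the chain rule give
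\[
e^{y(\theta)}-1=h(\theta)\chi'(h(\theta))=\theta+\theta A'(\theta).
\]
The linear terms yield $\Phi_1(0)=-1/2$. If $A$ had positive radius of convergence, then so would $y(\theta)$, $h(\theta)$ and the inverse series of $h(\theta)$. The same would follow for $h\chi'(h)=h/2+\sum_{j\ge1}B_{2j}h^{2j}$. This is false, because $|B_{2j}|\ge2(2j)!/(2\pi)^{2j}$.
\end{proof}

\subsection{The left boundary point}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(b)}]
For complex $|s|<\log2$ and $v\in\mathcal W_2$ define $z=z(s,v)\in\mathcal W_1$ by $z_2:=e^s$ and $z_n:=v_nn^{s/\log2}$ for $n\ge3$. With $\mathsf t$ from Lemma \ref{tlem}, the function
\[
Q(s,v):=2\log\gamma\int_0^1D\mathsf t(rv_4z)\,z\,dr-s
\]
is holomorphic near $(0,0)$ and real for real arguments. For $v_4=0$ it equals $\sum_nz_n-s$. In particular $Q(s,0)=e^s-s$ and $\partial_{v_3}Q(0,0)=1$. By the implicit function theorem, $Q(\cdot,v)$ has a critical point $s(v)$ which is holomorphic in $v$ and satisfies $s(0)=0$. For small real $v$ it is a real local minimum. The critical value $Q^*(v)$ is holomorphic, with $Q^*(0)=1$ and $\partial_{v_3}Q^*(0)=1$.

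Now take $v_n:=u^{\log(n/2)/\log2}=(n/2)^{\log u/\log2}$. Then $v_4=u$, and $v\to0$ in $\mathcal W_2$ as $u\searrow0$. If we parametrise $\beta$ by $2^{-2\beta}=ue^s$, then $(n^{-2\beta})_{n\ge2}=u\,z(s,v)$. Since $u/\log\gamma=\alpha/\log2$, Lemma \ref{tlem} gives for small real $s$
\[
t(\beta)+\alpha\beta=\frac{\alpha}{2\log2}\Big(\log\frac1u+Q(s,v)\Big).
\]
By convexity the local minimum at $s(v)$ is the global one. Hence, by Fact \ref{f2},
\[
f(\alpha)=\frac{\alpha}{2\log2}\Big(\log\frac1u+Q^*(v)\Big),\qquad f'(\alpha)=\frac{\log(1/u)-s(v)}{2\log2}.
\]

It remains to expand $Q^*$. By Cauchy's estimates and polarisation, $Q^*(v)=1+\sum_{k\ge1}A_k(v,\dots,v)$ with $k$-linear forms $A_k$ on $\mathcal W_2$ of norm at most $C^k$. Writing $\mathbf e_n$ for the coordinate vectors, we have
\[
\sum_{n_1,\dots,n_k\ge3}\big|A_k(\mathbf e_{n_1},\dots,\mathbf e_{n_k})\,v_{n_1}\cdots v_{n_k}\big|\le(C\|v\|)^k .
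\]
So for small $u$ the expansion of $Q^*$ into monomials converges absolutely. The monomial $v_{n_1}\cdots v_{n_k}$ equals $u^{\log r/\log2}$ with $r=n_1\cdots n_k/2^k\in\mathcal S$. Collecting the terms with equal $r$ gives \eqref{left}. Only the monomial $v_3$ contributes to $r=3/2$, so $d_{3/2}=1$.
\end{proof}

\subsection{Large products of consecutive digits}

\begin{proof}[Proof of Proposition \ref{JN}]
Let $W_n$ be the set of words $a\in\N^n$ with $a_ia_{i+1}\ge N$ for all $i<n$. Any two digits can be joined through the digit $N$, so this Markov subsystem of the Gauss system is finitely primitive. For such systems Bowen's formula \cite[Theorem 4.2.13]{MU} states that
\[
\dim_H\mathcal J_N=\inf\{s\ge0:P_N(s)<0\},\qquad P_N(s):=\lim_{n\to\infty}\frac1n\log\sum_{a\in W_n}q_n(a)^{-2s}.
\]
For $a\in W_n$ and $2\le i\le n$ we have $a_i\le q_i/q_{i-1}\le a_i+1/a_{i-1}\le a_i(1+1/N)$. Thus $q_n(a)=e^{O(n/N)}a_1\cdots a_n$. Let $0<\eta\le1/4$ and $\ell=L=\log N$. Then \eqref{tail} with $y=N/k$ reads
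\[
\sum_{n:\,kn\ge N}n^{-1-2\eta}H(\log n)=e^{O(\eta)}\lambda H(\log k),\qquad k\in\N .
\]
We iterate this, starting from $k=N$. Since $H$ is bounded above and away from zero on $[0,\infty)$, we obtain
\[
P_N(1/2+\eta)=\log\lambda(L,\eta)+O(\eta+1/N).
\]
For large $N$ this is negative at $\eta=1/4$. It tends to $\infty$ as $\eta\searrow0$, because $|\eta+i\omega_0|\le2\eta$ by \eqref{om0}. On $(1/2,\infty)$ the function $P_N$ is finite, convex and strictly decreasing. Hence it has a unique zero $1/2+\eta$, we have $0<\eta<1/4$, and $\dim_H\mathcal J_N=1/2+\eta$.

Lemma \ref{rough} applies to this $\eta$. Define $X,Y$ by \eqref{XY} with $\omega_0$ in place of $\omega$. Then $X,Y\to0$, and
\[
G_1=-\log\lambda(L,\eta)=O(L_2/L),\qquad G_2=0 .
\]
The Jacobian of $(G_1,G_2)$ with respect to $(X,Y)$ is close to the identity. Therefore $X=X_*+O(L_2/L)$, which is the assertion.
\end{proof}

\end{document}
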